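# The integral moving lemma for the Kerr–Lewis–Müller-Stach regulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kerr–Lewis–Müller-Stach (KLM) regulator formula is defined on the subcomplex of ℝ-proper cycles in Bloch's cubical complex. We determine exactly when this subcomplex computes the higher Chow groups with integer coefficients. For a smooth quasi-projective variety $X$ over $k\subset\mathbb C$, it does so in codimension $p$ unless $k\subset\mathbb R$, $X(\mathbb R)\ne\emptyset$ and $p>\dim X$. In that case it never does. We deduce that the KLM formula always extends to a single integral morphism of complexes on the whole of Bloch's complex.

## 1. Introduction

Throughout, $k$ is a subfield of $\mathbb C$ and $X$ is a smooth quasi-projective $k$-variety of pure dimension $d$. Let $Z^p(X,\bullet)$ be Bloch's cubical complex, with homology $\mathrm{CH}^p(X,n)$. Kerr, Lewis and Müller-Stach [KLM, §§5.4–5.5] introduced the subcomplex
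$$\iota:Z^p_{\mathbb R}(X,\bullet)\hookrightarrow Z^p(X,\bullet)$$
of *ℝ-proper* cycles, which meet the branch cuts of the coordinate logarithms properly. They also gave an explicit morphism to a complex computing Deligne cohomology,
$$\mathrm{KLM}:Z^p_{\mathbb R}(X,\bullet)\to C_{\mathscr D}^{2p-\bullet}(X,\mathbb Z(p)).$$
We use it as recalled in [Li, §5]. It factors through base change to $\mathbb C$.

### Previous results

- The map $\iota$ was asserted to be a quasi-isomorphism over $\mathbb C$ in [KLM], but the argument did not hold up (see [KLi, §3]). Kerr and Lewis [KL, Lemma 8.14] proved that $\iota\otimes\mathbb Q$ is a quasi-isomorphism.
- Li [Li] constructed an integral regulator $\mathrm{AJ}_{\mathbb Z}:\mathrm{CH}^p(X,n)\to H_{\mathscr D}^{2p-n}(X,\mathbb Z(p))$. It is the limit of a family of perturbed formulas, each defined on a subcomplex of the normalized complex. It is given by the KLM formula on cycles that are both normalized and ℝ-proper.
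- Dos Santos, Hardt and Lima-Filho [DHL] gave an integral regulator to Deligne–Beilinson cohomology. It uses different currents and is defined on Suslin's subcomplex of equidimensional simplicial cycles.

Two questions were left open in [Li]. Is $\iota$ an integral quasi-isomorphism? Does KLM extend to a morphism of complexes on all of $Z^p(X,\bullet)$? Kerr and Li [KLi, §4] call both approaches "probably too naive". We answer both questions.

### New results

Call $(k,X,p)$ **exceptional** if $k\subset\mathbb R$, $X(\mathbb R)\neq\emptyset$ and $p>d$.

**Theorem A.** *The inclusion $\iota$ is a quasi-isomorphism over $\mathbb Z$ if and only if $(k,X,p)$ is not exceptional. In particular, it is one whenever $k\not\subset\mathbb R$.*

*In the exceptional case, the kernel and cokernel of $H_n(\iota)$ are killed by $2$ for all $n$, and the symbol $\{-1,\dots,-1\}\in \mathrm{CH}^p(X,p)$ is not in the image.*

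**Theorem B.** *For all $(k,X,p)$, exceptional or not, there is a morphism of complexes*
$$\mathrm{Reg}:Z^p(X,\bullet)\to C_{\mathscr D}^{2p-\bullet}(X,\mathbb Z(p))$$
*that equals $\mathrm{KLM}$ on $Z^p_{\mathbb R}(X,\bullet)$ and induces $\mathrm{AJ}_{\mathbb Z}$. In the non-exceptional case, any two extensions of $\mathrm{KLM}$ are homotopic. If $k$ is countable, $\mathrm{Reg}$ can be given by the closed formula (6.1), with parameters independent of $X$, $p$ and the cycle.*

This lifts Li's theorem to the chain level on the full complex. It also shows that the KLM formula computes the integral regulator of every ℝ-proper cycle, normalized or not.

The failure in the exceptional case affects the torsion classes studied in [Li] and [KLi].

**Theorem C.**

1. *The cycle $Z_1=(1-1/v,\,1-v,\,1/v)_{v\in\mathbb P^1}$, which generates $\mathrm{CH}^2(\mathbb Q,3)\cong\mathbb Z/24$, has order exactly $48$ in $H_3(Z^2_{\mathbb R}(\mathbb Q,\bullet))$. Thus $H_n(\iota)$ need not be injective.*
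2. *If $k\subset\mathbb R$ and $p$ is odd, no nonzero torsion class in $\mathrm{CH}^p(k,2p-1)$ has an ℝ-proper representative over $k$.*

Kerr and Li [KLi, §5] remark that they have no normalized ℝ-proper representative over $\mathbb Q$ of the element of order $2$ in $\mathrm{CH}^3(\mathbb Q,5)$. By (2), none exists.

The idea of moving cycles by generic face-preserving polynomial maps is Suslin's [Su]; see [KM] for a cubical version. Over a non-real field, one explicit family of such maps suffices (§3). Over a real field, polynomial maps cannot move the real cube off the real locus. There we also use finite correspondences and two theorems of Friedlander and Voevodsky (§4).

## 2. Conventions

### 2.1. Cuts

We replace the coordinate $z$ on $\square=\mathbb P^1\setminus\{1\}$ by $t=z/(z-1)$. Then $\square=\mathbb A^1$, its faces are $t=0,1$, and the branch cut $[-\infty,0]$ becomes $I=[0,1]$.

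A **cut** is a product $\sigma=\sigma_1\times\dots\times\sigma_n\subset\mathbb C^n$ such that, for some index $0\le h\le n$,
$$\sigma_i\in\{\{0\},\{1\},I\}\quad(i\le h),\qquad \sigma_i\in\{\{0\},\{1\},\mathbb C\}\quad(i>h).$$
A **long cut** is defined in the same way with $\mathbb R$ in place of $I$. The **faces**, including $\mathbb C^n$ itself, are the cuts with $h=0$.

Put $r=d-p$, which may be negative. We write $\dim$ for real semialgebraic dimension, with $\dim\emptyset=-\infty$, and $|W|$ for the set of complex points of the support of a cycle $W$. A codimension $p$ cycle $W$ on $X\times\square^n$ is **proper over** $\sigma$ if
$$\dim\big(|W|\cap(X(\mathbb C)\times\sigma)\big)\le 2r+\dim\sigma .$$
Let
$$c_n\supset c_n^{\mathbb R}\supset c_n^+$$
be the groups of cycles proper over all faces, all cuts, and all long cuts, respectively. They are cubical abelian groups, with face maps $\partial_i^0,\partial_i^1$ and differential $\partial=\sum_i(-1)^{i-1}(\partial_i^1-\partial_i^0)$. Their quotients by degenerate cycles are complexes
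$$\mathcal Z=Z^p(X,\bullet)\ \supset\ \mathcal Z_{\mathbb R}=Z^p_{\mathbb R}(X,\bullet)\ \supset\ \mathcal Z_+ .$$
The middle one is the complex of [KLM]. Each term of $\mathcal Z$ is free on the nondegenerate subvarieties in $c_n$. The two subcomplexes are spanned by subsets of this basis.

### 2.2. Relative cycles and homotopies

A cubical abelian group splits functorially, as a complex, into its degenerate part and $\bigcap_i\ker\partial_i^0$. The projector onto the second summand is
$$\pi=\prod_i(1-\mathrm{pr}_i^*\partial_i^0),$$
where $\mathrm{pr}_i$ omits the $i$-th coordinate. So dividing by degenerate elements is an exact functor.

Let $c'$ be $c^{\mathbb R}$ or $c^+$, with associated complex $\mathcal Z'$. By the splitting, every class in $H_n(\mathcal Z/\mathcal Z')$ is represented by a **relative cycle**, meaning an element $Z\in c_n$ with $\partial Z\in c'_{n-1}$.

Our homotopies $H$ add a first coordinate $s$ and satisfy $\partial_{i+1}^\epsilon H=H\partial_i^\epsilon$. Setting $H_\epsilon=\partial_1^\epsilon H$, we have
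$$\partial H+H\partial=H_1-H_0. \tag{2.1}$$
Thus $H_0Z$ and $H_1Z$ have the same class in $H_n(\mathcal Z/\mathcal Z')$ whenever $HZ\in c_{n+1}$ and $H\partial Z\in c'_n$. For this, $H$ need only be defined on $Z$ and its faces. It need not preserve degenerate cycles.

### 2.3. Dimension counts

A property holds for **generic** points of a semialgebraic manifold $\Omega$ if it holds outside a semialgebraic subset of smaller dimension. We use two consequences of Hardt's triviality theorem [BCR, Theorem 9.3.2].

- If a semialgebraic map has fibres of dimension $\le e$, the dimension of its source is at most $e$ plus that of its image.
- The generic fibre of a semialgebraic map $\Sigma\to\Omega$ has dimension $\le\dim\Sigma-\dim\Omega$.

We also use their complex algebraic analogues, in which "generic" means "in a dense Zariski open set". The real points of a complex algebraic set of complex dimension $e$ have dimension $\le e$.

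The field $k$ is dense in $\mathbb R$ if $k\subset\mathbb R$, and dense in $\mathbb C$ otherwise. So in the parameter spaces below, any finite set of generic conditions can be met at a $k$-point.

Let $f$ be a morphism or finite correspondence between smooth varieties, and $W$ a codimension $p$ cycle on the target. If the inverse image of $|W|$ has codimension $\ge p$, then $f^*W$ is defined and supported in that inverse image. Such pull-backs are compatible with composition when all inverse images involved have codimension $\ge p$ ([Fu, Chapters 6, 8], [MVW, Lecture 17]). We omit $\mathrm{id}_X$ from the notation.

## 3. A deformation of the cube

Fix $n_0$. Let $A$ be the affine space of tuples $a=(a_1,\dots,a_{n_0})$, where $a_m$ is a polynomial of degree $\le1$ in $m$ variables. Let $M$ be its algebraic dimension.

For $n\le n_0$ and $\emptyset\ne J\subset\{1,\dots,n\}$, put $q_J(t)=\prod_{j\in J}t_j(1-t_j)$ and $t_J=(t_j)_{j\in J}$. Define $\Phi_a:\square\times\square^n\to\square^n$ by
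$$\Phi_a(s,t)_i=t_i+s\sum_{J:\ \max J=i}q_J(t)\,a_{\#J}(t_J),\qquad \phi_a=\Phi_a(1,\cdot). \tag{3.1}$$
We have $\Phi_a(0,t)=t$. If $t_j=\epsilon\in\{0,1\}$, all terms with $j\in J$ vanish. The $j$-th coordinate then stays equal to $\epsilon$, and the others are given by (3.1) in the remaining $n-1$ variables. Hence $\Phi_a^*$, where defined, is a homotopy as in §2.2.

To a point $t\in\mathbb C^n$ attach a face $F(t)$, a long cut $L(t)$ and a cut $C(t)$. If $t_i\in\{0,1\}$, the $i$-th factor of all three is $\{t_i\}$. Otherwise:

- the $i$-th factor of $F(t)$ is $\mathbb C$;
- that of $L(t)$ is $\mathbb R$ if $t_1,\dots,t_i\in\mathbb R$, and $\mathbb C$ if not;
- that of $C(t)$ is $I$ if $t_1,\dots,t_i\in I$, and $\mathbb C$ if not.

**Lemma 3.1.**

1. *For $s\ne0$, the affine map $a\mapsto\Phi_a(s,t)$ sends $A(\mathbb C)$ onto $F(t)$. This remains true if all $a_m$ are required to be constants.*
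2. *For real $s\neq0$, it sends $A(\mathbb R)$ onto $L(t)$.*
3. *There is an open ball $B\subset A(\mathbb R)$ about $0$ such that $\Phi_a(s,t)\in C(t)$ for all $a\in B$, $s\in I$ and $t\in\mathbb C^n$.*

*Proof.* By compatibility with faces, we may assume that no $t_i$ is $0$ or $1$. The $i$-th coordinate involves only $a_1,\dots,a_i$ and $t_1,\dots,t_i$. It involves $a_i$ only through a nonzero multiple of $a_i(t_1,\dots,t_i)$. So we can solve for $a_1,a_2,\dots$ in turn, which gives (1).

For real $a_i$, the value $a_i(t_1,\dots,t_i)$ ranges over $\mathbb R$ if $t_1,\dots,t_i$ are real, and over $\mathbb C$ otherwise. This gives (2).

Finally, suppose $s,t_1,\dots,t_i\in I$. The $i$-th coordinate is $t_i+\theta\,t_i(1-t_i)$. By compactness, $\theta\in[-1,1]$ for all $a$ in a fixed small real ball. The coordinate then lies between $t_i^2$ and $1-(1-t_i)^2$, which gives (3). ∎

**Proposition 3.2.** *Let $V\in c_n$.*

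1. *For generic constants $(a_1,\dots,a_n)\in\mathbb C^n$, we have $\Phi_a^*V\in c_{n+1}$ and $\phi_a^*V\in c_n^{\mathbb R}$. If $V\in c^{\mathbb R}_n$, then also $\Phi_a^*V\in c_{n+1}^{\mathbb R}$.*
2. *For $a$ in a dense Zariski open subset of $A$, we have $\Phi_a^*V\in c_{n+1}$.*

*These cycles are defined over $k(a)$.*

*Proof.* Let $\tau\subset\mathbb C^{1+n}$ be a cut, and consider
$$\Sigma=\{(x,s,t,a)\in X(\mathbb C)\times\tau\times\mathbb C^n:\ s\ne0,\ (x,\Phi_a(s,t))\in|V|\}.$$
By Lemma 3.1(1), the fibre of $\Sigma$ over $(s,t)$ has dimension at most
$$(2r+\dim F(t))+(2n-\dim F(t))=2r+2n.$$
So $\dim\Sigma\le 2r+2n+\dim\tau$. For generic $a$, the part of $\Phi_a^{-1}|V|$ over $\tau\setminus\{s=0\}$ therefore has dimension $\le2r+\dim\tau$.

The set $\tau\cap\{s=0\}$ is empty or equals $\{0\}\times\sigma$, where $\sigma$ is a cut with $\dim\sigma\le\dim\tau$. If $\tau$ is a face, so is $\sigma$. Over this set the inverse image is $|V|\cap(X(\mathbb C)\times\sigma)$.

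Thus the required bound over $\tau$ holds if $\tau$ is a face, if $\tau\subset\{s=1\}$, or if $V\in c_n^{\mathbb R}$. This proves (1). For (2), make the same count with $a\in A(\mathbb C)$ and $\tau$ a face. All sets involved are then complex algebraic. ∎

**Corollary 3.3.** *If $k\not\subset\mathbb R$, then $\mathcal Z/\mathcal Z_{\mathbb R}$ is acyclic. If $k\subset\mathbb R$, its homology is killed by $2$.*

*Proof.* Suppose $k\not\subset\mathbb R$, and let $Z$ be a relative cycle. Since $k^n$ is dense in $\mathbb C^n$, we can choose $a\in k^n$ generic for $Z$, its faces and $\partial Z$. Then (2.1) gives $[Z]=[\phi_a^*Z]=0$.

Now suppose $k\subset\mathbb R$, and put $k'=k(\sqrt{-1})$. Base change to $k'$ preserves $|W|$. The push-forward of a cycle $W$ from $k'$ to $k$ is supported in the union of $|W|$ and its complex conjugate. Cuts are stable under conjugation, so both operations preserve ℝ-properness. Hence multiplication by $2$ on $\mathcal Z/\mathcal Z_{\mathbb R}$ factors through the corresponding complex over $k'$, which is acyclic. ∎

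The ordering condition in the definition of a cut played no role in Proposition 3.2. So Corollary 3.3 also holds for the variant that requires properness over all products of $\{0\},\{1\},I,\mathbb C$.

## 4. Real fields: the non-exceptional case

In this section $k\subset\mathbb R$. We prove two statements.

**Proposition 4.1.** *The map $H_n(\mathcal Z/\mathcal Z_+)\to H_n(\mathcal Z/\mathcal Z_{\mathbb R})$ is surjective.*

**Proposition 4.2.** *If $p\le d$ or $X(\mathbb R)=\emptyset$, then $\mathcal Z/\mathcal Z_+$ is acyclic.*

Together with Corollary 3.3, they show that $\iota$ is a quasi-isomorphism in every non-exceptional case.

### 4.1. Equidimensional families

Take $n_0$ large enough that $r+M\ge0$. For a smooth variety $Y$ of dimension $M$, put
$$E_Y=z_{\rm equi}(X\times Y,\,r+M).$$
This is a presheaf with transfers on smooth $k$-schemes ([FV], [MVW, Lecture 16]). The group $E_Y(S)$ consists of the codimension $p$ cycles on $X\times Y\times S$ whose fibres over $S$ have algebraic dimension $\le r+M$.

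For $W\in E_Y(\square^n)$ and $b$ in a dense Zariski open subset of $Y$, the restriction $W|_b$ to $X\times\{b\}\times\square^n$ lies in $c_n$.

For $V\in c_n$, let $\widetilde V$ be its pull-back under $(x,a,t)\mapsto(x,\phi_a(t))$. By Lemma 3.1(1), $\widetilde V\in E_A(\square^n)$. The map $V\mapsto\widetilde V$ commutes with face maps, and $\widetilde V|_a=\phi_a^*V$ for generic $a$.

### 4.2. Proof of Proposition 4.1

**Lemma 4.3.** *Let $V\in c_n^{\mathbb R}$, and let $\sigma$ be a cut or long cut with index $h$. Let $\Lambda\subset\mathbb C$ be semialgebraic of dimension $\le1$. Let $\Gamma\subset\sigma\times\mathbb C^n$ be semialgebraic with finite fibres over $\sigma$. Suppose that every $(t,u)\in\Gamma$ satisfies:*

- *(a) if $i\le h$ and $u_i$ is real, then $u_i\in I$;*
- *(b) if $i>h$ and $u_i\in\mathbb R\setminus\{0,1\}$, then $\sigma_i=\mathbb C$ and $t_i\in\Lambda$.*

*Then for each $s'\in(0,1]$,*
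$$\dim\{(x,a,t,u)\in X(\mathbb C)\times B\times\Gamma:\ (x,\Phi_a(s',u))\in|V|\}\le 2r+M+\dim\sigma .$$

*Proof.* Put $e(u)=\dim C(u)-\dim L(u)$. By Lemma 3.1(2) and (3), the fibre of our set over $(t,u)$ maps into $|V|\cap(X(\mathbb C)\times C(u))$, with fibres of dimension $\le M-\dim L(u)$. So it has dimension $\le 2r+M+e(u)$.

The number $e(u)$ counts the indices $i$ such that $u_i\notin\{0,1\}$ and $u_1,\dots,u_i$ are real but not all in $I$. By (a), each such $i$ exceeds $h$. By (b), it then has $\sigma_i=\mathbb C$ and $t_i\in\Lambda$. Hence the part of $\Gamma$ on which $e(u)=e$ has dimension $\le\dim\sigma-e$. Adding the two bounds proves the lemma. ∎

We now construct a correspondence that folds $\mathbb R$ into $I$. Put
$$P(s,t,u)=u(u-1)(u-t)+s\,t^2(1-t)^2(2u-1).$$
Since $P$ is monic in $u$, the cycle
$$\kappa=\operatorname{div}P-[u=0]-[u=1]$$
is a finite correspondence from $\square^2$ to $\square$. It restricts to $[u=t]$ on $s=0$, and to $[u=\epsilon]$ on $t=\epsilon\in\{0,1\}$.

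**Lemma 4.4.** *If $s,t\in I$, or if $s=1$ and $t\in\mathbb R$, then every real root of $P(s,t,\cdot)$ lies in $I$.*

*Proof.* Since $P(s,1-t,1-u)=-P(s,t,u)$, it suffices to show $P>0$ for $u>1$. This is clear if $t<u$. If $t\ge u$, then $s=1$, and
$$u(u-1)(t-u)<u(t-1)^2<(2u-1)\,t^2(t-1)^2 .\qquad∎$$

Let $K:\square^{1+n}\to\square^n$ be the finite correspondence
$$K(s,t)=\kappa(s,t_1)\times\dots\times\kappa(s,t_n).$$
It is the identity at $s=0$ and is compatible with the faces $t_i=\epsilon$. For generic $a\in B$, consider the homotopies
$$HV=\Phi_a^*V,\qquad H'V=(K^*\widetilde V)|_a .$$
For $V\in c_n$, both cycles lie in $c_{n+1}$, by Proposition 3.2(2) and §4.1. Also $H_0V=V$ and $H_1V=\phi_a^*V=H'_0V$.

*Claim. If $V\in c_n^{\mathbb R}$ and $a\in B$ is generic, then $HV,H'V\in c_{n+1}^{\mathbb R}$ and $H'_1V\in c_n^+$.*

A cut in $\mathbb C^{1+n}$ that is not a face has the form $\tau\times\sigma$, where $\tau\in\{\{0\},\{1\},I\}$ and $\sigma$ is a cut. For $H_1'V$ we must consider $\tau=\{1\}$ and $\sigma$ a long cut.

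Fix $s\in\tau$. Consider the set of $(x,t,a)\in X(\mathbb C)\times\sigma\times B$ such that $(x,s,t)$ lies in the relevant inverse image of $|V|$. It suffices to bound its dimension by $2r+M+\dim\sigma$. We can then let $s$ vary in $\tau$ and take a generic fibre over $B$.

For $H$ and $s=0$, the bound holds because $V\in c_n^{\mathbb R}$. For $H$ and $s>0$, apply Lemma 4.3 with $s'=s$, $\Gamma$ the diagonal of $\sigma$, and $\Lambda=\mathbb R$.

For $H'$, apply Lemma 4.3 with $s'=1$ and
$$\Gamma=\{(t,u):\ t\in\sigma,\ \ u_i(u_i-1)P(s,t_i,u_i)=0\text{ for all }i\}.$$
Condition (a) is Lemma 4.4. For (b), take
$$\Lambda=\{t\in\mathbb C:\ P(s,t,u)=0\text{ for some }u\in\mathbb R\setminus\{0,1\}\}.$$
For such $u$ we have $P(s,0,u)=u^2(u-1)\ne0$, so $P(s,\cdot,u)$ has finitely many roots. Hence $\dim\Lambda\le1$. Moreover, $t_i\in\{0,1\}$ forces $u_i\in\{0,1\}$. So (b) holds, and the claim follows.

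Now let $Z\in c_n$ with $\partial Z\in c^{\mathbb R}_{n-1}$, and choose a generic $k$-point $a\in B$. By the claim and (2.1),
$$[Z]=[\phi_a^*Z]=[H_1'Z]\quad\text{in }H_n(\mathcal Z/\mathcal Z_{\mathbb R}).$$
Since $\partial H_1'Z=H_1'\partial Z\in c^+_{n-1}$, this class comes from $H_n(\mathcal Z/\mathcal Z_+)$. ∎

### 4.3. Preliminaries for Proposition 4.2

The hypothesis of Proposition 4.2 enters only through the next lemma.

**Lemma 4.5.** *Suppose $p\le d$ or $X(\mathbb R)=\emptyset$. For every $V\in c_n$ and every long cut $\sigma$,*
$$\dim\big(|V|\cap(X(\mathbb R)\times\sigma)\big)\le 2r+\dim\sigma .$$

*Proof.* We may assume $r\ge0$. Let $\sigma$ have $j$ factors $\mathbb R$ and $l$ factors $\mathbb C$. Over the face spanned by $\sigma$, the set $|V|$ has complex dimension $\le r+j+l$. Project it to $X\times\mathbb A^j$.

For $0\le e\le l$, the locus where the fibre has complex dimension $e$ has complex dimension $\le r+j+l-e$. The same number bounds the dimension of its real points. The part of $|V|$ above those real points therefore has dimension at most
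$$r+j+l+e\le r+\dim\sigma\le2r+\dim\sigma .\qquad∎$$

We use two published results, both valid in characteristic zero.

**(F1)** ([V, Theorem 4.1.2]; see also [FV, Theorem 5.5].) *Let $\mathcal F$ be a presheaf with transfers. Suppose that every section of $\mathcal F$ over a smooth scheme $S$ vanishes after pull-back along some proper birational morphism $S'\to S$ with $S'$ smooth. Then $\mathcal F(\Delta_k^\bullet)$ is acyclic.*

**(F2)** ([FV, Theorem 7.1].) *Let $S,Y$ be smooth and projective. If two finite correspondences from $S$ to $Y$ are rationally equivalent on $S\times Y$, they are the restrictions to $0$ and $1$ of a finite correspondence from $\mathbb A^1\times S$ to $Y$.*

In (F1), the cubical complex $\mathcal F(\square^\bullet)/\text{degenerate}$ is also acyclic. To see this, form the double complex $\mathcal F(\Delta^\bullet\times\square^\bullet)$ modulo cubical degeneracies. In each direction the homology presheaves are $\mathbb A^1$-invariant. For simplices this is [MVW, Corollary 2.19]. For cubes it follows from (2.1), applied to $\mathcal F(S\times\mathbb A^1\times\square^n)=\mathcal F(S\times\square^{1+n})$. Both spectral sequences therefore collapse, and the simplicial and cubical complexes have the same homology.

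### 4.4. Proof of Proposition 4.2

The idea is to let the parameter $a$ depend on $x\in X$. Since $X$ may have no nonconstant functions, we first replace the parameter space by a projective space.

Embed $X\subset\mathbb P^D$ with $D\ge1$. Enlarge $n_0$ so that $M\ge\binom{2D+1}{D}$. Let $Z\in c_n$ with $\partial Z\in c_{n-1}^+$. Brackets will denote classes in $H_n(\mathcal Z/\mathcal Z_+)$.

**Step 1: $[Z]=[\phi_a^*Z]$ for generic $a\in A(k)$.**

Let $V\in c_m^+$, $t\in\mathbb C^m$ and $s\in\mathbb R\setminus\{0\}$. Lemma 3.1(2) and properness over $L(t)$ give
$$\dim\{(x,a)\in X(\mathbb C)\times A(\mathbb R):\ (x,\Phi_a(s,t))\in|V|\}\le2r+M. \tag{4.1}$$
On a long cut of $\mathbb C^{1+m}$ that is not a face, the coordinate $s$ is real. Use (4.1) where $s\neq0$, the hypothesis on $V$ where $s=0$, and Proposition 3.2(2) on faces. This gives $\Phi_a^*V\in c^+_{m+1}$ for generic real $a$. Now take $V=\partial Z$ and apply (2.1).

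**Step 2: extension to a projective parameter space.**

Put $\mathbb P=\mathbb P^M$ and $U=\mathbb P\setminus\{y_0^2+\dots+y_M^2=0\}$. Then $U$ is affine and $U(\mathbb R)=\mathbb P(\mathbb R)$. Noether normalization gives a finite surjective morphism $\nu:U\to A$. It is flat because both varieties are smooth.

For $Y=U$ or $Y=\mathbb P$, let $G_Y(S)\subset E_Y(S)$ consist of the cycles $W$ such that
$$\dim\big(|W|_w\cap(X(\mathbb C)\times\mathbb P(\mathbb R))\big)\le 2r+M\quad\text{for all }w\in S(\mathbb C).$$
This is a subpresheaf with transfers. Indeed, each fibre of a pull-back of $W$ along a finite correspondence lies in a finite union of fibres of $W$.

Put $\widehat Z=\nu^*\widetilde Z\in E_U(\square^n)$. By (4.1) with $s=1$ and the finiteness of $\nu$, we have $\partial\widehat Z\in G_U(\square^{n-1})$.

The condition defining $G_{\mathbb P}$ involves only points of $U$. So restriction gives an exact sequence of presheaves with transfers
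$$0\to E_{\mathbb P}/G_{\mathbb P}\to E_U/G_U\to\mathcal F\to0 .$$
The cokernel $\mathcal F$ satisfies the hypothesis of (F1). Given $W\in E_U(S)$, take the closures of its components in $X\times\mathbb P\times S$. By flattening [RG, Théorème 5.2.2] and resolution of singularities, their strict transforms are flat over some smooth $S'$ that is proper and birational over $S$. They define an element of $E_{\mathbb P}(S')$. Its restriction to $U$ is the pull-back of $W$, because the two agree over the generic points of $S'$.

Hence $E_{\mathbb P}/G_{\mathbb P}\to E_U/G_U$ induces a quasi-isomorphism of cubical complexes. We obtain $W\in E_{\mathbb P}(\square^n)$ with $\partial W\in G_{\mathbb P}(\square^{n-1})$ and
$$\widehat Z=W|_U+\partial W'+W''+(\text{degenerate}),\qquad W'\in E_U(\square^{n+1}),\quad W''\in G_U(\square^n).$$
Restrict this identity to a generic $k$-point $b\in\mathbb P(\mathbb R)$. By the definition of $G_U$ and §2.3, $W''|_b\in c_n^+$. Also $\widehat Z|_b=\phi_{\nu(b)}^*Z$, and $\nu(b)$ is generic because $\nu$ is finite. With Step 1, this gives
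$$[Z]=[W|_b]\qquad\text{for generic }b\in\mathbb P(k). \tag{4.2}$$

**Step 3: replacing a constant map by embeddings.**

For $1\le m\le D+1$, let $f_m:\mathbb P^D\to\mathbb P$ be the degree $m$ Veronese embedding followed by a $k$-linear embedding. Let $f_0$ be constant with value $o\in\mathbb P(k)$.

Let $\lambda,\eta$ be the hyperplane classes of $\mathbb P^D$ and $\mathbb P$. The graph of $f_m$ has class
$$\sum_{i=0}^D m^i\lambda^i\eta^{M-i}\in\mathrm{CH}^M(\mathbb P^D\times\mathbb P).$$
This is a polynomial of degree $\le D$ in $m$, so its $(D+1)$-st finite difference vanishes. Apply (F2) and restrict to $X$. We get a finite correspondence $\gamma$ from $\square\times X$ to $\mathbb P$ with
$$\gamma|_{s=0}=f_0,\qquad \gamma|_{s=1}=\sum_{m=1}^{D+1}(-1)^{m+1}\binom{D+1}{m}f_m .$$

For $g\in\mathrm{GL}_{M+1}$ and $V\in E_{\mathbb P}(\square^j)$, let $H^gV$ be the pull-back of $V$ along the finite correspondence
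$$(x,s,t)\mapsto(x,\ g\gamma(s,x),\ t).$$
We claim that for generic real $g$:

- (i) $H^gV$ is defined and lies in $c_{j+1}$;
- (ii) if $V\in G_{\mathbb P}(\square^j)$, then $H^gV\in c_{j+1}^+$;
- (iii) $H^g_1V\in c_j^+$.

The proof is the dimension count of Kleiman's transversality theorem, made orbit by orbit. Put $\delta=(M+1)^2$. For fixed $(s,t)\in\mathbb C^{1+j}$, consider
$$\Sigma=\{(x,y,g):\ (s,x,y)\in|\gamma|,\ (x,gy)\in|V|_t\}.$$
Map $\Sigma$ to $|V|_t$ by $(x,y,g)\mapsto(x,gy)$. For each $x$ there are only finitely many $y$.

The complex group acts transitively on $\mathbb P(\mathbb C)$. So for complex $g$, the set $\Sigma$ has complex dimension $\le(r+M)+(\delta-M)=r+\delta$. Letting $(s,t)$ range over a face and taking a generic fibre gives (i).

The real group has two orbits on $\mathbb P(\mathbb C)$. One is $\mathbb P(\mathbb R)$, of dimension $M$. The other, of dimension $2M$, consists of the points $[v+\sqrt{-1}\,w]$ with $v,w$ real and linearly independent. For real $g$, the part of $\Sigma$ with $y$ non-real has dimension at most
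$$2(r+M)+(\delta-2M)=2r+\delta. \tag{4.3}$$
If $V\in G_{\mathbb P}(\square^j)$, the part with $y$ real has dimension $\le(2r+M)+(\delta-M)=2r+\delta$ as well. Letting $(s,t)$ range over a long cut gives (ii).

For (iii), make the same count with $f_m$ in place of $\gamma$, where $m\ge1$. Since $f_m$ is injective and commutes with conjugation, $f_m(x)$ is non-real whenever $x$ is. So (4.3) shows that, for every long cut $\sigma$,
$$\dim\big(|H_1^gV|\cap((X(\mathbb C)\setminus X(\mathbb R))\times\sigma)\big)\le2r+\dim\sigma .$$
Over $X(\mathbb R)$, the same bound follows from (i) and Lemma 4.5. This proves (iii).

Finally, choose $g\in\mathrm{GL}_{M+1}(k)$ generic for $W$, its faces and $\partial W$, and such that $b=go$ satisfies (4.2). The last condition is generic because $g\mapsto go$ is a submersion onto $\mathbb P(\mathbb R)$. By (2.1) and (i)–(iii),
$$[Z]=[W|_{go}]=[H_0^gW]=[H_1^gW]=0 .\qquad∎$$

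## 5. The exceptional case

To finish the proof of Theorem A, let $(k,X,p)$ be exceptional. The symbol $\{-1,\dots,-1\}$ is represented by
$$S=X\times\{(\tfrac12,\dots,\tfrac12)\}\subset X\times\square^p,$$
since $z=-1$ corresponds to $t=\frac12$. Suppose that $S=Z+\partial W$ in $\mathcal Z$, with $Z\in c_p^{\mathbb R}$. After base change we may assume $k=\mathbb R$.

By ℝ-properness,
$$\dim\big(|Z|\cap(X(\mathbb C)\times I^p)\big)\le 2d-p<d .$$
But $X(\mathbb R)$ is a nonempty manifold of dimension $d$. So for generic $x\in X(\mathbb R)$, the fibre $|Z|_x$ misses $I^p$. For generic $x$, all the cycles involved also restrict to cycles on $\{x\}\times\square^\bullet$ that meet faces properly. Thus $\{-1,\dots,-1\}\in\mathrm{CH}^p(\mathbb R,p)$ is represented by a zero-cycle $Z_x$ disjoint from $I^p$.

The Nesterenko–Suslin–Totaro isomorphism $\mathrm{CH}^p(\mathbb R,p)\cong K_p^{\rm M}(\mathbb R)$ sends a closed point to the norm of the symbol $\{z_1,\dots,z_p\}$ of its coordinates [To]. Consider the sign homomorphism $K_p^{\rm M}(\mathbb R)\to\mathbb Z/2$. It is nonzero on a symbol exactly when all entries are negative.

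This homomorphism kills the real points of $Z_x$, since they lie outside $I^p$. It kills the complex points because $K_p^{\rm M}(\mathbb C)$ is divisible. But it does not kill $\{-1,\dots,-1\}$. This contradiction, with Corollary 3.3 and §4, proves Theorem A. ∎

## 6. Proof of Theorem B

**Existence.** Over $\mathbb C$, the complex $\mathcal Z/\mathcal Z_{\mathbb R}$ is acyclic, bounded below and termwise free. It is therefore contractible, and projective in the category of complexes. So there is a chain retraction
$$Z^p(X_{\mathbb C},\bullet)\to Z^p_{\mathbb R}(X_{\mathbb C},\bullet).$$
Define $\mathrm{Reg}$ as base change, followed by this retraction, followed by $\mathrm{KLM}$. It equals $\mathrm{KLM}$ on $Z^p_{\mathbb R}(X,\bullet)$.

**Uniqueness.** Two extensions differ by a chain map out of $\mathcal Z/\mathcal Z_{\mathbb R}$. In the non-exceptional case this complex is contractible, so the extensions are homotopic.

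**The formula.** Suppose $k$ is countable. Let $k_0\subset\mathbb R$ be the field generated by the real and imaginary parts of its elements. Choose constants $a_1,a_2,\ldots\in\mathbb C$ whose real and imaginary parts are algebraically independent over $k_0$. For $k\subset\overline{\mathbb Q}$, the Lindemann–Weierstrass theorem allows
$$a_m=\exp\sqrt{\ell_{2m-1}}+\sqrt{-1}\,\exp\sqrt{\ell_{2m}},$$
where $\ell_j$ is the $j$-th prime.

Let $V\in c_n$ be defined over $k$. The parameters for which the dimension bounds of Proposition 3.2(1) fail form a subset of $\mathbb R^{2n}$ with empty interior. By Tarski–Seidenberg, this subset is defined by polynomial inequalities over $k_0$. It therefore lies in the zero set of a nonzero polynomial over $k_0$. So our single sequence $a$ is generic for every such $V$, on every $X$.

Define $\chi:Z^p(X,n)\to Z^p(X_{\mathbb C},n+1)$ on nondegenerate subvarieties by
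$$\chi(V)=\begin{cases}0&\text{if $V$ is ℝ-proper},\\ \Phi_a^*(\pi V_{\mathbb C})&\text{otherwise,}\end{cases}$$
and set
$$\mathrm{Reg}(Z)=\mathrm{KLM}\big(Z_{\mathbb C}+\partial\chi Z+\chi\partial Z\big). \tag{6.1}$$

We check that the argument of $\mathrm{KLM}$ is ℝ-proper. By Proposition 3.2, $\chi Z\equiv\Phi_a^*\pi Z_{\mathbb C}$ modulo ℝ-proper cycles, for every $Z$. Hence by (2.1) the argument is congruent to $\phi_a^*\pi Z_{\mathbb C}$, which is ℝ-proper.

The argument is a chain map in $Z$, it is homotopic to base change, and it equals $Z_{\mathbb C}$ when $Z$ is ℝ-proper. So (6.1) is a morphism of complexes extending $\mathrm{KLM}$.

**Comparison with Li's map.** In either construction, Theorem A over $\mathbb C$ shows that $\mathrm{Reg}$ sends $\xi\in\mathrm{CH}^p(X,n)$ to the KLM class of any ℝ-proper representative of $\xi_{\mathbb C}$.

By [Li, Theorem 2.6], $\xi_{\mathbb C}$ has a representative $Z$ all of whose faces vanish. For generic $a$, the cycle $\phi_a^*Z$ represents $\xi_{\mathbb C}$, is ℝ-proper, and has vanishing faces. On such cycles $\mathrm{AJ}_{\mathbb Z}$ is given by the KLM formula [Li, §7]. Li's construction factors through base change to $\mathbb C$, so the two maps agree. ∎

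## 7. Proof of Theorem C

Let $p\ge1$. An ℝ-proper codimension $p$ cycle $W$ in $\square^{2p}_{\mathbb C}$ meets $I^{2p}$ in finitely many points, all interior. Let $T(W)\in\mathbb Z$ be the topological intersection number.

For a point, the KLM morphism consists of $T$ and a homomorphism $\mathscr R:Z^p_{\mathbb R}(\mathbb C,2p-1)\to\mathbb C$. They satisfy
$$\mathscr R(\partial W)=\pm(2\pi i)^p\,T(W), \tag{7.1}$$
with a sign depending only on $p$ [Li, §1]. In particular, $T$ vanishes on boundaries. For $p=1$, $\mathscr R$ is the principal logarithm of the coordinate $z$.

The next lemma is a local form of the familiar parity constraints on real algebraic cycles (compare [BW]).

**Lemma 7.1.** *If $W$ is ℝ-proper and defined over $\mathbb R$, then $T(W)$ is even. If $p$ is odd, then $T(W)=0$.*

*Proof.* Conjugation fixes $I^{2p}$ pointwise and preserves the orientation of $\mathbb C^{2p}$. It multiplies the orientation of $W$ by $(-1)^p$. This gives the second assertion.

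For the first, assume $W$ irreducible over $\mathbb R$, and take a resolution $W'\to W$ over $\mathbb R$. Let $O\subset W'(\mathbb C)$ be the open set where $\operatorname{Re}t\in(0,1)^{2p}$. The zero set of
$$\operatorname{Im}t:O\to\mathbb R^{2p}$$
is the preimage of the finite set $|W|\cap I^{2p}$, so it is compact. Up to sign, $T(W)$ is the degree of this map at $0$.

The real points of $O$, if there are any, form a manifold of dimension $p$. They lie in this zero set, which is algebraic of complex dimension $<p$. Hence there are none, and conjugation acts freely on $O$.

The map $\operatorname{Im}t$ is odd under conjugation. It therefore descends to a section of a rank $2p$ vector bundle on the $2p$-dimensional quotient manifold. Make this section transverse to zero by a compactly supported perturbation. Its zeros in $O$ then occur in pairs, so the degree is even. ∎

**Proof of (1).** The three branch cuts meet $Z_1$ in the disjoint intervals $0<v<1$, $v>1$ and $v<0$, and $Z_1$ misses all proper faces. So $Z_1$ is closed and ℝ-proper. Its KLM integral is
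$$\mathscr R(Z_1)=\pm\int_0^1\log(1-v)\,\frac{dv}v=\pm\frac{(2\pi i)^2}{24},$$
as in Petras's computation recalled in [KLi, §3].

Suppose $mZ_1=\partial W$ in $Z^2_{\mathbb R}(\mathbb Q,\bullet)$. Then (7.1) gives $m/24=\pm T(W)$, so $48\mid m$ by Lemma 7.1.

On the other hand, $\mathrm{CH}^2(\mathbb Q,3)\cong\mathbb Z/24$ (see [KLi, §5]). So $24[Z_1]$ lies in the kernel of $H_3(\iota)$, which is killed by $2$. The order is therefore exactly $48$. ∎

**Proof of (2).** The Rost–Voevodsky theorem, in its Beilinson–Lichtenbaum form [HW], gives isomorphisms
$$\mathrm{CH}^p(F,2p;\mathbb Z/m)\cong H^0_{\text{ét}}(F,\mu_m^{\otimes p}),$$
natural in the field $F\subset\mathbb C$. Thus $\mathrm{CH}^p(k,2p;\mathbb Z/m)$ injects into $\mathrm{CH}^p(\mathbb C,2p;\mathbb Z/m)\cong\mathbb Z/m$.

By Theorem A over $\mathbb C$, the intersection number induces a homomorphism
$$T_m:\mathrm{CH}^p(\mathbb C,2p;\mathbb Z/m)\to\mathbb Z/m .$$
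We show that it is bijective for $m\geq3$. Put $\zeta=e^{2\pi i/m}$. The cycle $m[z=\zeta]$ is ℝ-proper and vanishes in $\mathrm{CH}^1(\mathbb C,1)=\mathbb C^*$. By Theorem A, it equals $\partial\beta$ for some $\beta\in Z^1_{\mathbb R}(\mathbb C,2)$. By (7.1), $T(\beta)=\pm1$.

The external power $\beta^{\times p}$ is closed modulo $m$. It is ℝ-proper, because every cut in $\mathbb C^{2p}$ is a product of cuts in $\mathbb C^2$. Since $T(\beta^{\times p})=\pm1$, the map $T_m$ is surjective, hence bijective.

Now let $k\subset\mathbb R$ and let $p$ be odd. Suppose $Z\in Z^p_{\mathbb R}(k,2p-1)$ represents a torsion class. The kernel of $H_{2p-1}(\iota)$ is killed by $2$, so $mZ=\partial W$ for some $m\ge3$ and some $W\in Z^p_{\mathbb R}(k,2p)$.

Lemma 7.1 gives $T(W)=0$. Therefore the class of $W$ in $\mathrm{CH}^p(k,2p;\mathbb Z/m)$ is zero. Its image under the Bockstein map is $[Z]$, so $[Z]=0$. ∎
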